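# Exactly Minimal Gate Set Tomography Experiment Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gate set tomography (GST) reaches Heisenberg-like precision by running many distinct deep circuits. The smallest designs reported so far come from numerical searches that stop short of a parameter-counting bound. Here we determine the minimum exactly. Consider $k$ gates on $n$ qubits that generate the Clifford group or are universal, and let $d=2^n$. We prove that $(k-1)d^2(d+1)+1$ circuits per depth are necessary and sufficient. Adding $d(d+1)$ short circuits gives a design with exactly one independent outcome per non-gauge parameter. For the two-qubit XYCPHASE gate set the minimum is 321 circuits per depth. The best previous design uses 394, and 341 had been given as a lower bound. For Clifford targets we also attain the minimum with polynomial germ length and conditioning, and, separately, with one design that works at almost every coherent perturbation of the target. We close with the consequences for three-qubit GST.

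## I. Introduction

Improving a quantum processor requires knowing precisely how its operations fail. Gate set tomography (GST) [2] estimates all gates, together with state preparation and measurement (SPAM), in one self-consistent fit. It repeats short subcircuits called *germs* so that the estimation error falls as $1/L$ with the circuit depth $L$. Each depth, however, adds hundreds or thousands of distinct circuits even for two qubits.

Fiducial pair reduction (FPR) [2], [3] lowers this cost by pruning a large design. Its strongest form is the per-germ global FPR of Ostrove, Rudinger, Seritan, Young and Blume-Kohout [1]. For the XYCPHASE gate set it gives 394 circuits per depth, which [1] compares with a lower bound of 341. We know of no smaller count for this gate set. Later work gives a one-circuit-per-parameter design for a reduced single-qubit model [4], scalable protocols for restricted error models [5], and log-volume guarantees for greedy selection from a fixed pool of circuits [6]. These results leave the minimum for full multi-qubit GST open. The difficulty is that a circuit supplies its $d-1$ independent outcomes as a block, and a minimal design can waste almost none of them.

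In this work we find the minimum for every gate set that generates the Clifford group and for every universal gate set, on any number of qubits. We first decide which linear combination of errors each circuit should report. We then synthesize a germ that accumulates that combination.

Several ingredients have precedents. The twirled derivative is from [1], [2], and first-order gauge invariance is developed in [7]. Cycle spaces describe the learnable part of Pauli noise in [8], and walks on Cayley graphs average errors in Eulerian decoupling [9]. Our derivative of a circuit is a Fox derivative [10], and Lemma 3 is a version of Gaschütz's description of the relation module [11]. The new contribution is the construction that meets the counting bound.

Section II describes GST designs and derives the lower bound. Section III gives the two-stage construction. Section IV states the results and analyzes the Fisher information. Section V discusses three-qubit GST and the limits of our results. All results are analytical.

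## II. Gate Set Tomography Experiment Designs

We consider $n$ qubits with native state $\rho=|0\rangle\langle0|$, a computational-basis measurement, and $k$ gates with unitary targets $G_1,\dots,G_k$. We identify each unitary with its Pauli transfer matrix. Let $K\subseteq PU(d)$ be the closure of the set of products of targets, which is a compact group. We treat two cases:

- the *Clifford case*, where $K$ is the $n$-qubit Clifford group;
- the *universal case*, where $K=PU(d)$.

A circuit's outcome distribution is equivalent to the $d-1$ expectation values of the Paulis $Z^x$, with $0\ne x\in\mathbb F_2^n$. We call these its *outputs*.

Let $A$ be the space of real $d^2\times d^2$ matrices with zero first row, so $\dim A=d^2(d^2-1)$. Trace-preserving noisy gates have the form $(1+\xi_i)G_i$ with $\xi=(\xi_1,\dots,\xi_k)\in A^k$. A SPAM error $\sigma$ consists of a traceless change $\delta\rho$ in the state and changes $\delta Z_x$ in the measured observables. It has $d^3-1$ parameters. For a circuit with ideal action $v$, it changes the outputs to first order by

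$$S_v(\sigma)_x=\operatorname{Tr}[\delta Z_x\,v(\rho)]+\operatorname{Tr}[Z^x v(\delta\rho)].$$

Errors are measured in the Euclidean norm of their Pauli coordinates.

The group $K$ acts orthogonally on $A$ by $\hat vY=vYv^{-1}$. The invariant matrices are the multiples of $Y_{\rm dep}=\operatorname{diag}(0,1,\dots,1)$. Indeed, Pauli invariance forces a matrix to be diagonal, and Cliffords permute the non-identity Paulis transitively. Let $B$ be the real span of the operators $\hat v$. This algebra is closed under transposition, so it is semisimple. It contains the Haar average $e=\int\hat v\,dv$, which projects onto $Y_{\rm dep}$.

A circuit is a word $w=i_1\cdots i_\ell$ with ideal action $\tau(w)=G_{i_1}\cdots G_{i_\ell}$. To first order its noisy action is $(1+D(w)\xi)\tau(w)$. Here $D(w)\in B^k$ is the row with entries

$$D(w)_i=\sum_{t:\,i_t=i}\hat v_{t-1},\qquad v_t=G_{i_1}\cdots G_{i_t},\quad v_0=1. \tag{1}$$

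Define $\partial:B^k\to B$ by $\partial b=\sum_i b_i(\hat G_i-1)$. Then

$$D(ww')=D(w)+\hat\tau(w)D(w'),\qquad \partial D(w)=\hat\tau(w)-1. \tag{2}$$

Gauge transformations shift $\xi$ within the subspace

$$\Gamma=\{((\hat G_i-1)Y)_{i=1}^k:Y\in A\},$$

which has dimension $\dim A-1$. For $\xi\in\Gamma$, Eq. (2) gives $D(w)\xi=(\hat\tau(w)-1)Y$, which stays bounded as the depth grows. So neither these directions nor SPAM errors can be amplified.

We fix the gauge by taking $\xi\in\Xi=\Gamma^\perp$. The remaining gauge generator $Y_{\rm dep}$ shifts $\delta\rho$ by $\rho-I/d$. We remove it by restricting $\sigma$ to the space $\mathcal S$ on which $\langle0|\delta\rho|0\rangle=0$. The numbers of amplifiable and of non-gauge parameters are then

$$N_a=\dim\Xi=(k-1)d^2(d^2-1)+1,\qquad N_{\rm ng}=N_a+d^3-2. \tag{3}$$

A *design* consists of triples of words $(h,g,f)$ and a list of fixed *short circuits*. At germ power $r$, each triple gives the circuit $hg^rf$, with preparation fiducial $f$, germ $g$ and measurement fiducial $h$. The depth $L$ is of order $r$, and the number of triples is the number of circuits per depth.

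Let $J_r$ be the Jacobian of all outputs at germ power $r$, evaluated at the target. The design has *Heisenberg scaling* if there is a $c>0$ such that

$$\|J_r(\xi,\sigma)\|\ge c\,(r\|\xi\|+\|\sigma\|)\quad\text{on }\Xi\oplus\mathcal S \tag{4}$$

for all $r$ in an infinite set of integers with bounded gaps. As in [1], the circuits at one depth must therefore amplify every amplifiable parameter.

**Proposition 1.** *A design with Heisenberg scaling has at least*

$$m_*=\left\lceil\frac{N_a}{d-1}\right\rceil=(k-1)d^2(d+1)+1$$

*triples, and at least $N_{\rm ng}/(d-1)=m_*+d(d+1)$ circuits in all.*

*Proof.* Fewer than $m_*$ circuits, of any form, have fewer than $N_a$ outputs. Their Jacobian therefore annihilates some unit vector in $\Xi$. The response of the short circuits to this vector is bounded independently of $r$, contradicting (4). The second bound holds because $J_r$ must be injective on $\Xi\oplus\mathcal S$. ∎

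This is the counting argument of [1], with a different value of $N_a$. XYCPHASE consists of $R_x(\pi/2)$ and $R_y(\pi/2)$ on each of two qubits, together with a controlled-$Z$ gate. Thus $k=5$, $d=4$, $N_a=961$ and $N_{\rm ng}=1023$. Reference [1] takes $N_a=1023$, which includes the 62 SPAM directions known to be unamplifiable [2], [3]. Its value of 341 is not a lower bound on the circuits per depth, as Theorem 1 will show.

**Table I.** Circuits per depth for XYCPHASE. The first two rows are obtained from the totals reported in [1].

| Design | Circuits per depth |
|---|---|
| Robust germ set without FPR [1] | 6528 |
| Standard germ set without FPR [1] | 1440 |
| Standard germ set with per-germ global FPR [1] | 394 |
| This work (optimal) | **321** |

## III. Minimizing Experiments by Germ Synthesis

Section III-A reduces Heisenberg scaling to the invertibility of one matrix. Section III-B makes that matrix invertible using idealized circuits. Section III-C turns the idealized circuits into words in the gates.

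### A. Templates

For $u\in K$, let $\Pi_u$ be the orthogonal projector onto the fixed space of $\hat u$. A *template* is a tuple $(h,u,f,b)\in K^3\times B^k$. Its *response* is the linear map

$$(\xi,\sigma)\mapsto\Big(\operatorname{Tr}\big[Z^x\,h\,(\Pi_u b\xi)\,f(\rho)\big]+S_{hf}(\sigma)_x\Big)_{x\neq0}. \tag{5}$$

A triple of words has the template $(\tau(h),\tau(g),\tau(f),D(g))$. A short circuit with ideal action $v$ has response $S_v(\sigma)$. Stacking all responses gives a matrix $M$ on $\Xi\oplus\mathcal S$. With $m_*$ templates and $d(d+1)$ short circuits, $M$ is square.

**Lemma 1.** *If the matrix $M$ of a design is invertible, the design has Heisenberg scaling. If also $\tau(g)=1$ for every germ, then (4) holds for all large $r$.*

*Proof.* Put $u=\tau(g)$. Summing a geometric series in each eigenspace of $\hat u$ gives

$$D(g^r)=\sum_{j<r}\hat u^jD(g)=r\,\Pi_uD(g)+O(1).$$

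Gate errors in fiducials and short circuits contribute $O(\|\xi\|)$. Let $t_r$ be the tuple of all the $\tau(g)^r$. Let $M(t)$ be $M$ with each $f$ multiplied on the left by the corresponding entry of $t$. Then

$$J_r(\xi/r,\sigma)=M(t_r)(\xi,\sigma)+O(\|\xi\|/r). \tag{6}$$

The inverse of $M(t)$ is bounded for $t$ near the identity. The powers of an element of a compact group return to any neighborhood of the identity with bounded gaps. This proves the first claim. In the second case $t_r=1$ for all $r$. ∎

In the universal case we will need $\Pi_u$ to depend continuously on $u$. Let $z$ be the dimension of the subspace of $A$ fixed by all diagonal unitaries. Every unitary is diagonalizable, so

$$p_u(\lambda)=\det(\lambda-\hat u)/(\lambda-1)^z$$

is a polynomial. Call $u$ *regular* if $p_u(1)\neq0$. A generic diagonal unitary is regular. On the open set of regular elements,

$$\Pi_u=p_u(\hat u)/p_u(1) \tag{7}$$

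is continuous. For the templates below we fix $u=1$ in the Clifford case and a regular diagonal $u$ in the universal case.

### B. Stage One: Templates Without Redundancy

We use the standard construction of mutually unbiased bases [12]. Identify $\mathbb F_2^n$ with the field of order $d$. For each field element $\alpha$, let $\Lambda_\alpha$ be the symmetric matrix of the form $(x,y)\mapsto\operatorname{tr}(\alpha xy)$. There is a diagonal Clifford $V_\alpha$ such that conjugation by $V_\alpha$ or its inverse takes $X^x$ to a multiple of $X^xZ^{\Lambda_\alpha x}$.

The class $\{Z^x\}$ and the $d$ classes $\{X^xZ^{\Lambda_\alpha x}\}$ partition the non-identity Paulis into $d+1$ commuting classes. With $H$ the Hadamard gate on every qubit, their eigenbases are $\{|s\rangle\}$ and $\{V_\alpha H|s\rangle\}$. The projectors onto these vectors span all operators.

We first show how to read out one error matrix with no wasted outputs. A *probe* $(h,f,a)\in K^2\times B$ is the linear map

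$$Y\mapsto\big(\operatorname{Tr}[Z^x\,h\,(\Pi_uaY)\,f(\rho)]\big)_{x\ne0}$$

from $A$ to $\mathbb R^{d-1}$.

**Lemma 2.** *There are $d^2(d+1)$ probes whose combined map on $A$ is bijective.*

*Proof in the Clifford case.* Write $Y_{PQ}=\operatorname{Tr}[P\,Y(Q)]/d$. For each Pauli $R$, let $\pi_R$ keep the entries with $PQ\propto R$ and set the others to zero. This is a signed Pauli twirl, so $\pi_R\in B$.

Take $h=1$ and $f=H$. Since $f(\rho)=d^{-1}\sum_yX^y$, output $x$ equals $\sum_y(aY)_{Z^x,X^y}$. Assign to each $x\ne0$ any off-diagonal position $(P_x,Q_x)$ with $P_x\ne I$.

If $Q_x=I$, put $y_x=0$. Otherwise choose $y_x\neq0$ so that $Z^x$ and $X^{y_x}$ commute exactly when $P_x$ and $Q_x$ do. Both parities are available for $d\geq4$, and only anticommutation occurs for $d=2$. By Witt's theorem, some Clifford $v_x$ maps $(P_x,Q_x)$ to $(Z^x,X^{y_x})$ up to signs. Set

$$a=\sum_{x\neq0}\pm\,\pi_{Z^xX^{y_x}}\,\hat v_x .$$

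The product $Z^xX^y$ determines both $x$ and $y$, so the term labeled $x$ affects only output $x$. With suitable signs, that output is $Y_{P_xQ_x}$.

One probe can thus return any $d-1$ off-diagonal entries. There are $(d^2-1)^2$ such entries, so $(d+1)(d^2-1)$ probes return each of them once.

For the diagonal, take $h=f=1$ and $a=\pi_I\hat v$, where $v$ maps one of the commuting classes to $\{\pm Z^x\}$. The outputs are the entries $Y_{PP}$ for $P$ in that class. This takes $d+1$ further probes, for a total of $d^2(d+1)$. ∎

Appendix A proves the universal case. We next show that the amplifiable parameters amount to $k-1$ error matrices and one number. Let $\mathcal R=\ker\partial$, a left $B$-module, and let $\beta_0=(e,\dots,e)\in\mathcal R$. Define $y_0$ by $\beta_0\xi=y_0Y_{\rm dep}$.

**Lemma 3.** *There are $\beta_1,\dots,\beta_{k-1}\in\mathcal R$ such that $\xi\mapsto(\beta_1\xi,\dots,\beta_{k-1}\xi,y_0)$ is a bijection from $\Xi$ to $A^{k-1}\oplus\mathbb R$.*

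*Proof.* The image of $\partial$ is a left ideal. By (2) it contains $\hat v-1$ for every $v\in K$, and hence the average $e-1$. It is annihilated on the right by $e$, so it equals $B(1-e)$.

Semisimplicity gives $B^k\cong\mathcal R\oplus B(1-e)$, and $B=B(1-e)\oplus\mathbb Re$. Cancelling summands yields $\mathcal R\cong B^{k-1}\oplus\mathbb Re$. The submodule $\{b\in\mathcal R:\sum_ib_ie=0\}$ is a complement to $\mathbb R\beta_0\cong\mathbb Re$. It is therefore free of rank $k-1$. Let $\beta_1,\dots,\beta_{k-1}$ be a basis.

Suppose $\beta_j\xi=0$ for all $j\ge0$. The module map $b\mapsto b\xi$ then vanishes on $\mathcal R$, so it equals $\psi\circ\partial$ for a module map $\psi:B(1-e)\to A$. Hence

$$\xi_i=\psi(\hat G_i-1)=(\hat G_i-1)\,\psi(1-e),$$

and $\xi\in\Gamma$. The stated map is thus injective on $\Xi$, and the dimensions agree by (3). ∎

We can now list the templates. Let $C$ be a CNOT circuit with $C^\dagger Z^xC=Z^{x^+}$, where $x\mapsto x^+$ is multiplication by a primitive field element. This permutes the nonzero $x$ in a single cycle. Fix $\mu\ge1$ and take:

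1. the templates $(h,u,f,a\beta_j+\mu\beta_0)$, for $1\le j\le k-1$ and each probe $(h,f,a)$ of Lemma 2;
2. the template $(C,u,1,\mu\beta_0)$;
3. short circuits with ideal actions $X^s$ and $V_\alpha HX^sV_\alpha$, for all $s$ and $\alpha$.

This gives $m_*$ templates and $d(d+1)$ short circuits.

**Lemma 4.** *The matrix $M$ of this list is invertible.*

*Proof.* Suppose $M(\xi,\sigma)=0$, and write $z_x=\operatorname{Tr}[Z^x\delta\rho]$.

*Step 1.* Sum output $x$ over the circuits $X^s$. Their states sum to $I$, and $\sum_sX^sZ^xX^s=0$. Therefore $\operatorname{Tr}\delta Z_x=0$.

The circuit $U=V_\alpha HX^sV_\alpha$ prepares $V_\alpha H|s\rangle$ and satisfies $U^\dagger Z^xU=V_\alpha^\dagger X^xV_\alpha$. Summing output $x$ over $s$ gives

$$d\operatorname{Tr}[V_\alpha^\dagger X^xV_\alpha\,\delta\rho]=0.$$

These operators include every non-diagonal Pauli up to sign, so $\delta\rho$ is diagonal.

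*Step 2.* The empty circuit gives $\operatorname{Tr}[\delta Z_x\rho]=-z_x$. Since $C$ fixes $\rho$ and $\Pi_u$ fixes $Y_{\rm dep}$, the template in item 2 gives

$$\mu y_0+z_{x^+}-z_x=0\qquad(x\neq0).$$

Summing over $x$ shows $y_0=0$, and then all the $z_x$ are equal. The gauge condition reads $\sum_{x\ne0}z_x=0$. Hence $\delta\rho=0$.

*Step 3.* The short circuits now show that each $\delta Z_x$ is orthogonal to a spanning set of states. Hence $\sigma=0$.

*Step 4.* The templates in item 1 show that every probe vanishes on each $\beta_j\xi$. Lemmas 2 and 3 give $\xi=0$. ∎

### C. Stage Two: Germs from Flows

Our templates prescribe signed combinations of gate errors, whereas a germ uses each gate a nonnegative number of times. The term $\mu\beta_0$ bridges this gap.

A *flow* is a tuple of continuous real functions $\varphi_1,\dots,\varphi_k$ on $K$ satisfying

$$\sum_i\varphi_i(v)=\sum_i\varphi_i(vG_i^{-1}). \tag{8}$$

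One can view $\varphi_i(v)$ as the traffic on the edge $v\to vG_i$, so that (8) balances outflow and inflow. The flow *represents* the row $b$ with $b_i=\int\varphi_i(v)\hat v\,dv$.

Every $b\in\mathcal R$ is represented by a flow. Let $\lambda$ range over the distinct complex irreducible constituents of $A$, with dimensions $d_\lambda$. Let $b_{i,\lambda}$ be the action of $b_i$ on $\lambda$, and put

$$\varphi_i(v)=\sum_\lambda d_\lambda\operatorname{Tr}[\lambda(v^{-1})\,b_{i,\lambda}]. \tag{9}$$

These functions are real because the constituents come in conjugate pairs or are self-conjugate. They represent $b$ by Schur orthogonality. Replacing $v$ by $vG_i^{-1}$ in (9) replaces $b_i$ by $b_i\hat G_i$, so $\partial b=0$ implies (8). Moreover,

$$|\varphi_i(v)|\le(\dim A)^2\|b_i\|. \tag{10}$$

The flow of $\beta_0$ is the constant 1. For large $\mu$, every template in Lemma 4 therefore has a strictly positive flow.

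**Lemma 5.** *Let $b$ be represented by a strictly positive flow, let $u\in K$, and let $\varepsilon>0$. For every sufficiently large $T$ there is a word $g$ with*

$$\|\hat\tau(g)-\hat u\|\le\varepsilon,\qquad \max_i\|D(g)_i/T-b_i\|\le\varepsilon .$$

*If $K$ is finite, we can take $\tau(g)=u$.*

*Proof.* Put $\Phi=\sum_i\varphi_i$ and $\kappa=\int\Phi\,dv$. Consider the Markov chain that moves from $v$ to $vG_i$ with probability $\varphi_i(v)/\Phi(v)$. By (8), the density $\Phi/\kappa$ is stationary. In a stationary run, each pair $(v_{t-1},i_t)$ has law $\varphi_i(v)\,dv/\kappa$.

Take $q$ independent stationary runs of $\ell=\lfloor\kappa T/q\rfloor$ steps each. Let $\Sigma_i$ be the sum of $\hat v_{t-1}$ over all steps with $i_t=i$. Then

$$\mathbb E\,\Sigma=q\ell\,b/\kappa=Tb+O(q).$$

Each run contributes Frobenius norm at most $\ell\sqrt{\dim A}$. By independence and Chebyshev's inequality, with probability at least $3/4$,

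$$\|\Sigma-\mathbb E\,\Sigma\|\le2\kappa T\sqrt{\dim A/q}.$$

For $\eta>0$, choose $\Delta_\eta$ so that every element of $K$ is within $\eta$ of a word of length at most $\Delta_\eta$. Distances are measured by $\|\hat v-\hat v'\|$, which is invariant under left and right multiplication. If $K$ is finite, take $\eta=0$.

To the word $i_1\cdots i_\ell$ of each run, attach such a word for $v_0$ on the left and one for $v_\ell^{-1}$ on the right. The resulting block is within $2\eta$ of the identity. Concatenate the $q$ blocks and attach a word for $u$ on the right. Call the result $g$. Then $\tau(g)$ is within $(2q+1)\eta$ of $u$.

In (1), each step of a run contributes a term within $2q\eta$ of the corresponding term of $\Sigma$. The attached words contribute at most $(2q+1)\Delta_\eta$ further terms. Thus

$$\max_i\|D(g)_i/T-b_i\|\le2\kappa\sqrt{\frac{\dim A}{q}}+2q\eta\kappa+O\!\left(\frac{q(1+\Delta_\eta)}{T}\right), \tag{11}$$

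with an absolute implied constant. Choose $q$ large, then $\eta$ small, then $T$ large. ∎

The lemma and its proof apply to any compact group topologically generated by the $G_i$, with any faithful finite-dimensional orthogonal representation in place of $A$. We use this in Appendix C.

> **Algorithm 1: Minimal design by germ synthesis**
>
> **Input:** Clifford-generating or universal targets $G_1,\dots,G_k$.
> **Output:** $m_*$ triples and $d(d+1)$ short circuits.
>
> 1. Choose the probes of Lemma 2 and the rows $\beta_j$ of Lemma 3.
> 2. Form the list in Lemma 4, with $\mu$ large enough that all flows (9) are positive.
> 3. Sample one germ per template as in Lemma 5, using a common $T$.
> 4. Compile the fiducials and short circuits, exactly or to accuracy $\eta$.
> 5. If the resulting $M$ is singular, return to step 3 with a smaller $\varepsilon$.

## IV. Results

### A. Minimal Circuit Counts

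**Theorem 1.** *Let $k$ target gates on $n$ qubits generate the Clifford group or a dense subgroup of $PU(d)$, where $d=2^n$. There is a design with Heisenberg scaling that consists of*

$$m_*=(k-1)d^2(d+1)+1$$

*triples and $d(d+1)$ short circuits. Both the number of circuits per depth and the total number of circuits are the smallest possible. In the Clifford case, (4) holds for all large $r$.*

*Proof.* Minimality is Proposition 1. For existence, take the list in Lemma 4 with positive flows. Apply Lemma 5 to each template with a common $T$, and approximate the fiducials and short circuits by words.

Rescale $\xi$ by $1/T$. As the accuracy improves, the matrix of the resulting design converges to the invertible matrix of Lemma 4. In the universal case this uses the continuity of (7). In the Clifford case every germ has $\tau(g)=1$ exactly. The design's matrix is therefore eventually invertible, and Lemma 1 applies. ∎

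**Table II.** Exact minima. XYI is the one-qubit gate set of [3]. Universality of XYfCSWAP is checked in Section V.

| Gate set | $k$ | $d$ | $N_a$ | $N_{\rm ng}$ | Circuits per depth | Including short circuits |
|---|---|---|---|---|---|---|
| XYI | 3 | 2 | 25 | 31 | 25 | 31 |
| XYCPHASE | 5 | 4 | 961 | 1023 | 321 | 341 |
| XYfCSWAP | 7 | 8 | 24193 | 24703 | 3457 | 3529 |

For XYCPHASE, the number 341 thus turns out to be the size of an entire single-depth design, SPAM included. Each additional depth costs 321 circuits.

A minimal design would be of little use if it required extremely long germs or were extremely ill-conditioned. In the Clifford case we can control both. Let $\Delta$ be the largest number of native gates needed to compile a Clifford.

**Theorem 2.** *In the Clifford case, the design in Theorem 1 can be chosen to satisfy either of the following.*

*(a) Every germ has length at most $(d-1)(2\Delta+1)$.*

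*(b) All germ lengths and the constant $1/c$ in (4) are bounded by a fixed polynomial in $d$, $k$ and $\Delta$, and (4) holds for every $r\geq1$.*

The proof is in Appendix B.

Germs selected at a Clifford target can lose sensitivity when coherent errors split their degenerate eigenvalues. The usual remedy is a *robust* germ set, selected at unitarily perturbed targets [2], [3]. In [1] the robust set costs 6528 circuits per depth. The next result shows that robustness of this kind needs no extra circuits.

**Theorem 3.** *In the Clifford case, there is a single design with $m_*$ triples and $d(d+1)$ short circuits that has Heisenberg scaling both at the target and at Haar-almost every tuple of gates $G'\in PU(d)^k$. Moreover, for almost every $G'$ and every $\gamma>0$, inequality (4) holds at $G'$, with some $c>0$, for all $r$ outside a set of upper density at most $\gamma$.*

The proof is in Appendix C.

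### B. Fisher Information Analysis

We now convert (4) into a statistical guarantee. Fix a design and use the coordinates $\theta=(r\xi,\sigma)$. Let $F_r(\theta)$ be the vector of exact outputs, without linearization.

**Proposition 2.** *For each design in Theorem 1 there is a $\delta>0$, independent of $r$, with the following property. Suppose (4) holds at $r$, the true gate set is physical with $\|\theta\|\le\delta$, and each circuit is run $N$ times. Then the least-squares estimate over the ball $\|\theta\|\le\delta$ satisfies*

$$\mathbb E\big[r^2\|\xi_{\rm est}-\xi\|^2+\|\sigma_{\rm est}-\sigma\|^2\big]\le\frac{16N_{\rm ng}}{c^2N}.$$

*If all outcome probabilities are positive, the Fisher information matrix in the coordinates $\theta$ is at least $Nc^2/(4d)$ times the identity.*

*Proof.* On the unit ball, each circuit is a product of $O(r)$ gates. Each gate has norm at most $1+1/r$ and derivative $O(1/r)$ with respect to $\theta$. The second derivatives of $F_r$ are therefore bounded independently of $r$.

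Choose $\delta$ so that $\|F_r'(\theta)-F_r'(0)\|\le c/2$ on the ball of radius $\delta$. By (4),

$$\|F_r(\theta)-F_r(\theta')\|\ge(c/2)\|\theta-\theta'\|$$

on this ball. Let $\bar F$ be the vector of empirical outputs. The least-squares property gives $\|F_r(\theta_{\rm est})-F_r(\theta)\|\le2\|\bar F-F_r(\theta)\|$. Each of the $N_{\rm ng}$ entries of $\bar F$ has variance at most $1/N$, which proves the first claim.

For the second, sum over all circuits and outcomes and use $p_j\le1$ together with Parseval's identity:

$$N\sum_j\frac{\nabla p_j\nabla p_j^{\top}}{p_j}\succeq N\sum_j\nabla p_j\nabla p_j^{\top}=\frac Nd\,F_r'(\theta)^{\top}F_r'(\theta)\succeq\frac{Nc^2}{4d}.\qquad∎$$

The amplifiable parameters are thus estimated with error $O(1/(L\sqrt N))$, even though the SPAM errors are unknown.

## V. Discussion

We close with three-qubit GST. The XYfCSWAP gate set of [1] has $R_x(\pi/2)$ and $R_y(\pi/2)$ on each qubit and one fCSWAP gate [13]. We take the latter to be the controlled fermionic swap

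$$W=|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes F,\qquad F=\mathrm{SWAP}_{23}\,\mathrm{CZ}_{23}.$$

This gate set is universal. The rotations generate all single-qubit Cliffords, and direct multiplication gives

$$WX_1W=X_1F,\qquad H_3FH_2F=\mathrm{CNOT}_{23}\,\mathrm{CZ}_{23},\qquad (WZ_2)^2=\mathrm{CZ}_{12}\,\mathrm{CZ}_{13}.$$

The first identity supplies $F$. The second supplies a gate equivalent to $\mathrm{CZ}_{23}$ under single-qubit Cliffords. Conjugating the third by $\mathrm{CNOT}_{23}$ supplies $\mathrm{CZ}_{13}$. The gate set therefore generates every Clifford, and the first identity shows that $W$ is not Clifford. The Clifford group together with any non-Clifford gate is dense in $PU(d)$ [14].

Theorem 1 now gives a minimum of 3457 circuits per depth, or 3529 with the short circuits. The same result from [14] shows that Theorem 1 covers every gate set from which all Cliffords can be compiled.

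Our results settle the number of circuits, and they have three limitations.

- **Constants.** The synthesized germs can be much longer than those in [1]. We have not computed an explicit list for XYCPHASE, and we do not claim better precision at a given depth such as $L=64$. Theorem 2(a) does identify a finite pool of germs that contains an optimal design.
- **Locality.** Proposition 2 assumes that the amplifiable errors are already within $O(1/L)$ of the reference point. We do not analyze the sequence of fits at increasing depths that GST uses to resolve larger errors.
- **Uniformity.** The constant in Theorem 3 depends on the perturbation. We have not shown that one design satisfies Theorems 2 and 3 at once.

A natural next step is to optimize conditioning and germ length among designs of the minimum size.

## Appendix

### A. Probes for Universal Gate Sets

We prove Lemma 2 for $K=PU(d)$. Here $\Pi=\Pi_u$ is the twirl over diagonal unitaries. Put $m_0=d^2(d+1)$, so that $\dim A=(d-1)m_0$.

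The determinant of $m_0$ probes extends holomorphically to $h,f\in PGL_d(\mathbb C)$ and $a\in B_{\mathbb C}$. If it vanished on all real probes, it would vanish identically. It therefore suffices to find complex probes with nonzero determinant.

After an invertible change of output coordinates, the outputs of a probe are

$$\operatorname{Tr}[E_j\,(\Pi aY)(\rho')],\qquad j=1,\dots,d-1,$$

where $E_j=h^{-1}|j\rangle\langle j|h$ and $\rho'=f|0\rangle\langle0|f^{-1}$.

*1) Decomposition.* Associate the tensor $E\otimes\rho'$ with the functional $Y\mapsto\operatorname{Tr}[E\,Y(\rho')]$. This identifies $A_{\mathbb C}^*$ with $\operatorname{End}(\mathbb C^d\otimes\mathbb C^d)$ modulo the tensors $I\otimes N$.

Let $P_\pm$ project onto the symmetric and antisymmetric subspaces. They split $\operatorname{End}(\mathbb C^d\otimes\mathbb C^d)$ into four blocks labeled by signs $\epsilon,\epsilon'$. Each block contains the submodule

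$$\mathcal L_{\epsilon\epsilon'}=\{P_\epsilon(N\otimes I)P_{\epsilon'}:N\in\mathbb C^{d\times d}\},$$

which is a sum of trivial and adjoint representations.

By Pieri's rule [15], for $d\ge4$ the quotients of the blocks by these submodules are irreducible. Their highest weights are

$$(2,0,\dots,0,-2),\quad(2,0,\dots,0,-1,-1),\quad(1,1,0,\dots,0,-2),\quad(1,1,0,\dots,0,-1,-1).$$

For $d=2$ only the first quotient is nonzero. These representations are distinct, and none is trivial or adjoint. Writing $W_{\epsilon\epsilon'}$ for their duals,

$$A_{\mathbb C}=A_0\oplus\bigoplus_{\epsilon,\epsilon'}W_{\epsilon\epsilon'}.$$

Here $A_0$ is a sum of trivial and adjoint representations, and

$$\dim A_0\le4d^2-d^2\le m_0 .$$

For $d\geq4$ we also have $\dim W_{++}=d^2(d-1)(d+3)/4\ge m_0$.

By Wedderburn's theorem, $B_{\mathbb C}$ is the product of its image on $A_0$ and the full algebras $\operatorname{End}(W_{\epsilon\epsilon'})$. We may thus choose $a$ independently on the summands.

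*2) Rank of one probe.* Let $\Omega$ be the Zariski-open set of pairs $(h,f)$ for which the probe with $a=1$ has rank $d-1$ on $W_{++}$ and rank at least $d-2$ on the other $W_{\epsilon\epsilon'}$. We show that $\Omega$ is nonempty.

Take $\rho'=|+\rangle\langle+|$, where $|+\rangle=H|0\rangle$, and take $h=I+\sum_{j\geq1}|j\rangle\langle0|$. Then $E_j=|j\rangle\langle j|+|j\rangle\langle0|$. The diagonal twirl of $E_j\otimes\rho'$ is

$$\tfrac1d\big(|j\rangle\langle j|\otimes I+|j,0\rangle\langle0,j|\big).$$

The first term vanishes in all four quotients. Suppose that $\sum_jc_j|j,0\rangle\langle0,j|$ vanishes in the $(\epsilon,\epsilon')$ quotient. Its block then equals $P_\epsilon(N\otimes I)P_{\epsilon'}$ for some $N$. By twirling we may take $N=\operatorname{diag}(\nu_0,\dots,\nu_{d-1})$.

In the bases $|a,b\rangle\pm|b,a\rangle$, this operator has entries $(\nu_a+\nu_b)/2$ if $\epsilon=\epsilon'$, and $(\nu_a-\nu_b)/2$ otherwise. The block of $\sum_jc_j|j,0\rangle\langle0,j|$ has entry $\pm c_j/2$ at the pair $\{0,j\}$, with a sign independent of $j$, and is zero elsewhere. Comparing entries gives three cases.

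- For $(+,+)$, the pairs $a=b$ force $N=0$. Hence all $c_j=0$.
- For $(+,-)$ and $(-,+)$, we get $\nu_1=\dots=\nu_{d-1}$. Hence all $c_j$ are equal.
- For $(-,-)$ with $d\geq4$, we get $\nu_a+\nu_b=0$ for all distinct $a,b\ge1$. These $\nu_a$ therefore vanish, and all $c_j$ are equal.

This gives the required ranks. So $\Omega$ is nonempty and hence dense.

*3) The summand $A_0$.* Suppose $Y\in A_0$ is annihilated by every probe with $(h,f)\in\Omega$. By density it is annihilated by all probes. Rank-one projectors span all operators, so $\Pi aY=0$ for all $a$.

Every nonzero submodule of $A_0$ contains a nonzero vector fixed by the diagonal unitaries. Hence $Y=0$. We can therefore choose probes from $\Omega$ one at a time, each reducing the common kernel on $A_0$. At most $\dim A_0\le m_0$ are needed. Add arbitrary probes from $\Omega$ to reach $m_0$. This fixes every $h$ and $f$, and the action of every $a$ on $A_0$.

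*4) The remaining summands.* For a summand $W$, let $\mathcal O_W\subseteq\mathbb C^{\dim A}$ be the direct sum, over the $m_0$ probes, of the images of $W$ at $a=1$. Each $a$ is still arbitrary on $W$. We can therefore make the combined map on $W$ equal to any linear map from $W$ to $\mathcal O_W$.

Treat the nonzero summands $W\ne W_{++}$ first. These occur only for $d\geq4$, and

$$\dim\mathcal O_W\ge(d-2)m_0=\dim A-m_0\ge\dim A-\dim W_{++}.$$

The right side is at least $\dim W$ plus the total dimension of the summands already treated. So $W$ can be mapped injectively onto a subspace of $\mathcal O_W$ that meets the previous image only in zero.

Finally, $\mathcal O_{W_{++}}$ is the whole output space. Map $W_{++}$ onto a complement of the previous image. The combined map is then bijective. ∎

### B. Germ Length and Conditioning

*1) Proof of Theorem 2(a).* Let $p(v)$ be a shortest word with ideal action $v$. Call the words

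$$p(v)\,i\,p((vG_i)^{-1})\qquad\text{and}\qquad p(v)\,p(v^{-1})$$

*elementary loops*. They act as the identity and have length at most $2\Delta+1$. For any word $g=i_1\cdots i_\ell$ with $\tau(g)=1$, Eq. (2) gives the telescoping sum

$$D(g)=\sum_{t=1}^{\ell}\Big[D\big(p(v_{t-1})\,i_t\,p(v_t^{-1})\big)-D\big(p(v_t)\,p(v_t^{-1})\big)\Big].$$

Start from the design in Theorem 1 and select one germ $g$. Let $w_1,\dots,w_s$ be the elementary loops, and replace $D(g)$ in $M$ by $\sum_jn_jD(w_j)$. Only $d-1$ rows of $M$ change, and they are affine in the $n_j$. Thus $\det M$ is a polynomial of total degree at most $d-1$ in the $n_j$. It is nonzero by the identity above.

Such a polynomial cannot vanish at all nonnegative integer points with $\sum_jn_j\le d-1$, because those values determine its Newton forward-difference expansion. Choose a point where it is nonzero, and replace $g$ by $w_1^{n_1}\cdots w_s^{n_s}$. By (2), this word has derivative $\sum_jn_jD(w_j)$. Its length is at most $(d-1)(2\Delta+1)$, and $M$ remains invertible. Repeat for each germ. ∎

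*2) Proof of Theorem 2(b).* Write "poly" for any quantity bounded by a fixed polynomial in $d$, $k$ and $\Delta$.

Let $\beta:A^k\to A^{k-1}$ have rows $\beta_1,\dots,\beta_{k-1}$. It is onto, so $\beta\beta^\top$ is positive definite. The matrix $(\beta\beta^\top)^{-1/2}$ is a polynomial in $\beta\beta^\top$ and therefore has entries in $B$. Replacing $\beta$ by $(\beta\beta^\top)^{-1/2}\beta$ preserves Lemma 3 and makes $\beta\beta^\top=1$. Our choice of complement also gives $\beta\beta_0^\top=0$. All these rows vanish on $\Gamma$, so on $\Xi$,

$$\|\xi\|^2=\sum_{j=1}^{k-1}\|\beta_j\xi\|^2+\|\beta_0\xi\|^2/k .$$

The Clifford probes have $\|a\|\le d$. By (10), the choice $\mu=2d^9$ makes every flow strictly positive, with mass $\kappa\le3kd^9$.

The four steps in the proof of Lemma 4 give explicit formulas for the unknowns in terms of $M(\xi,\sigma)$. They use, in order:

1. sums over $s$;
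2. partial sums around one cycle;
3. the expansion of each Pauli in the projectors of its eigenbasis;
4. the individual matrix entries returned by the probes.

Each step also subtracts terms found earlier, and all coefficients are poly. Hence $\|M^{-1}\|\le\text{poly}$.

Apply (11) with $\eta=0$ and $\Delta_0=\Delta$. Any accuracy $\varepsilon=1/\text{poly}$ is reached with $q,T\le\text{poly}$. The germs then have length at most $\kappa T+(2q+1)\Delta\le\text{poly}$.

Since $D(g^r)=rD(g)$ exactly, and the fiducials and short circuits have length at most $\Delta$,

$$\big\|J_r\big(\xi/(rT),\sigma\big)-M(\xi,\sigma)\big\|\le\text{poly}\cdot(\varepsilon+1/T)\,\|\xi\|$$

for every $r\ge1$. The polynomial factor here does not depend on $\varepsilon$, $q$ or $T$. Choose $\varepsilon$ and $1/T$ so that the coefficient of $\|\xi\|$ is at most $1/(2\|M^{-1}\|)$. Then (4) holds with $1/c\le\text{poly}$. ∎

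### C. Robustness to Coherent Errors

We prove Theorem 3 in three steps.

*1) One design for two gate sets.* The Clifford group is nonabelian, so $k\ge2$. The group $PU(d)$ has a dense subgroup with two generators [16], so we may fix a universal tuple $G^*\in PU(d)^k$.

The pairs $(G_i,G_i^*)$ topologically generate the whole product $\widetilde K=K\times PU(d)$. Indeed, the closed group they generate projects onto both factors. Its elements with trivial Clifford component form a closed finite-index subgroup of the connected group $PU(d)$, hence all of it. The product acts faithfully on $A\oplus A$.

For each factor, fix the group elements in the list of Lemma 4. Pull back to $\widetilde K$ the flows (9) of both factors, and let $\mathcal F$ be their finite-dimensional span. Each flow in $\mathcal F$ represents one row in each factor. These rows range over all of the respective modules $\mathcal R$.

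By Lemma 4, each of the two determinants is therefore a nonzero polynomial on $\mathcal F^{m_*}$. Strictly positive flows form a nonempty open subset of $\mathcal F$. We can thus choose $m_*$ of them for which both determinants are nonzero.

Apply Lemma 5 to $\widetilde K$, and approximate the fiducials and short circuits in $\widetilde K$. Sufficiently good approximations are exact in the finite factor. As in Theorem 1, we obtain one design whose matrix is invertible at both $G$ and $G^*$, and whose germs are regular at $G^*$.

*2) Almost every gate set.* Keep these words fixed and vary $G'\in PU(d)^k$. Regard $M$ as a map on $A^k\oplus\mathcal S$. The following conditions hold at $G^*$:

- all germs are regular;
- $M$ has rank $N_{\rm ng}$;
- $\dim\Gamma=\dim A-1$.

Choose minors witnessing the last two conditions, and clear the denominators in (7). All three conditions are then implied by the nonvanishing of a real-analytic function that is nonzero at $G^*$. Since $PU(d)^k$ is connected, they hold almost everywhere.

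By (2), $M$ vanishes on $\Gamma$. At almost every $G'$ it is therefore invertible on $\Xi\oplus\mathcal S$, and Lemma 1 gives Heisenberg scaling.

*3) Almost every germ power.* Let $\Theta\subseteq PU(d)^{m_*}$ be the closure of the powers of $t_1=(\tau(g))_g$. If $\Theta$ is disconnected, it has a character taking $t_1$ to a root of unity $\zeta\ne1$. By Frobenius reciprocity, this character occurs in the restriction of an irreducible representation $\pi$ of $PU(d)^{m_*}$. Hence

$$\det(\pi(t_1)-\zeta)=0.$$

The left side is real-analytic in $G'$ and is nonzero when every gate is the identity. There are countably many pairs $(\pi,\zeta)$. So for almost every $G'$, the group $\Theta$ is connected and is therefore a torus.

On this torus $\det M(t)$ is real-analytic and nonzero at the identity. For small $\delta>0$, the closed set $\{t:|\det M(t)|\le\delta\}$ has Haar measure at most $\gamma$. The points $t_r$ are equidistributed in $\Theta$, so they visit this set with upper density at most $\gamma$. Outside it, $M(t)^{-1}$ is uniformly bounded. Equation (6) then gives (4) for all remaining large $r$. ∎
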